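\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\oG}{\overline{G}}
\newcommand{\tG}{\widetilde{G}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

\title[Unramified cohomology for groups of order $p^5$]
{Degree three unramified cohomology groups and Chern classes
for groups of order $p^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite group $G$, let $\bC(G)$ be the field of invariant rational
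functions on the regular representation of $G$. The unramified cohomology
group $H^3_{\nr}(\bC(G),\bQ/\bZ)$ obstructs the rationality of this field.
Hoshi, Kang and Yamasaki determined it by computer for the groups of order
$3^5$, $5^5$ and $7^5$. We give a short proof of their result which needs no
computer and applies to every odd prime.
Theorem. Let $G$ be a group of order $p^5$ with $p$ odd. Then
$H^3_{\nr}(\bC(G),\bQ/\bZ)\simeq\bZ/p\bZ$ if $G$ lies in the isoclinism family
$\Phi_7$, or if $p\ge5$ and $G$ lies in $\Phi_6$ or $\Phi_{10}$. In all other
cases this group is zero.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s1}

Let a finite group $G$ permute the variables $x_g$ $(g\in G)$ by left
translation, and put $\bC(G)=\bC(x_g:g\in G)^G$. Noether's problem over $\bC$
is to decide whether $\bC(G)$ is rational, that is, purely transcendental over
$\bC$. The first negative answers were obtained by Saltman \cite{Sa1} by means
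of the unramified Brauer group. This is the case $i=2$ of the unramified
cohomology groups $H^i_{\nr}(\bC(G),\bQ/\bZ)$ of Colliot-Th\'el\`ene and
Ojanguren \cite{CTO}. For $i\ge2$ these groups vanish when the field is
rational, and even when it is only retract rational
\cite[Proposition 2.15]{Me}.

Let $p$ be an odd prime. The field $\bC(G)$ is rational for $p$-groups of order
at most $p^4$ \cite{CK}, so the first interesting order is $p^5$. James
\cite{Ja} divided the groups of this order into ten isoclinism families
$\Phi_1,\ldots,\Phi_{10}$. The next two theorems reduce the study of their
unramified cohomology to one group from each of four families.

\begin{theorem}[{Bogomolov and B\"ohning \cite[Theorem 6]{BB}}]\label{tBB}
Isoclinic finite groups $G$ have stably isomorphic fields $\bC(G)$, and hence
isomorphic groups $H^i_{\nr}(\bC(G),\bQ/\bZ)$.
\end{theorem}

\begin{theorem}[{Kang \cite[Theorem 5.10]{Ka}}]\label{tKa}
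If a finite group $G$ has an abelian normal subgroup with cyclic quotient, then
$\bC(G)$ is retract rational. Hence $H^i_{\nr}(\bC(G),\bQ/\bZ)=0$ for $i\ge2$.
\end{theorem}

In degree two, Hoshi, Kang and Kunyavskii \cite{HKK} proved that a group $G$ of
order $p^5$ has $H^2_{\nr}(\bC(G),\bQ/\bZ)\neq0$ exactly when it lies in
$\Phi_{10}$. The subject of this paper is the following result in degree three.

\begin{theorem}\label{main}
Let $p$ be an odd prime and $G$ be a group of order $p^5$. Then
\[
H^3_{\nr}(\bC(G),\bQ/\bZ)\simeq
\begin{cases}
\bZ/p\bZ&\text{if $G$ lies in $\Phi_7$},\\
\bZ/p\bZ&\text{if $p\ge5$ and $G$ lies in $\Phi_6$ or $\Phi_{10}$},\\
0&\text{otherwise}.
\end{cases}
\]
\end{theorem}

For $p=3,5,7$ this is the main result of Hoshi, Kang and Yamasaki
\cite[Theorems 1.14 and 1.15]{HKY}. They compute free resolutions,
corestrictions and residues in GAP, one prime at a time; for $p=7$ some of the
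groups take about ten days each. We know of no other proof, and of no earlier
treatment of the theorem for $p\ge11$.

As observed in \cite{HKY}, the case $p=3$, together with \cite{CHHK} and
\cite{HKK}, shows that for $|G|=243$ the field $\bC(G)$ is rational exactly
when $G$ lies outside $\Phi_7$ and $\Phi_{10}$. For every $p\ge5$, Theorem
\ref{main} shows that $\bC(G)$ is not retract rational when $G$ lies in
$\Phi_6$ or $\Phi_7$, although its unramified Brauer group is zero.

\bigskip
Here is the plan of the proof. As in \cite{HKY}, we start from the general
formula of Saltman and Peyre. We use it in terms of Chern classes rather than
corestrictions (Theorem \ref{tPe}). We never compute $H^4(G,\bZ)$. Instead we
enlarge the center $Z$ of $G$ to a torus. Unramified classes extend to the
resulting compact group, whose spectral sequence has only three terms in degree
four. For $\Phi_5$, $\Phi_7$ and $\Phi_{10}$ this shows that the unramified
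classes are those inflated from $G/Z$. Modulo Chern classes, such a class is
determined by its value on one commuting triple of $G/Z$, and an involution of
$G$ forces Chern classes to have the value zero. For $\Phi_6$ the invariant is
the restriction to one subgroup of order $p$. The prime $3$ is exceptional
there because it does not divide $1^2+\cdots+(p-1)^2$.

Several ideas are borrowed. Enlarging the center to a circle is the method of
Leary \cite{Le}, which goes back to Huebschmann and Kropholler. Lemma
\ref{ltriple} is a degree three form of the detection on abelian subgroups in
\cite{BB}. Producing unramified classes by inflation follows
\cite[Lemma 2.1]{HKK} and \cite{Pe2}. The use of a cup square in Step 2 of
Section \ref{s3} was suggested by the period--index obstruction of Antieau and
Williams \cite{AW}. For related work on extraspecial groups, which include the
family $\Phi_5$, see \cite{BBP}. No result of \cite{HKY} is used.

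\bigskip
Terminology and notations. Throughout, $p$ is an odd prime, $C_n$ is a cyclic
group of order $n$, $[g,h]=g^{-1}h^{-1}gh$, and $Z_G(g)$ is the centralizer of
$g$. We identify $\bF_p$ with $\frac1p\bZ/\bZ$ and with the group of $p$-th
roots of unity. Representations are complex, and a \emph{character} is a
one-dimensional representation. For a compact Lie group $K$ we write
$H^n(K)=H^n(BK,\bZ)$, so that $H^1(K)=0$ and $H^2(K)$ is the group of
characters. For finite $K$ and $n\ge1$ we identify $H^{n+1}(K)$ with
$H^n(K,\bQ/\bZ)$. Inflation is denoted by $\Inf$.

\section{Preliminaries: residues, Chern classes and central tori}\label{s2}

\begin{definition}\label{d2.1}
Let $G$ be a finite group and $\xi\in H^4(G)=H^3(G,\bQ/\bZ)$. For $g\in G$,
pull $\xi$ back along $Z_G(g)\times\bZ\to G$, $(h,n)\mapsto hg^n$, and take the
slant product with the generator of $H_1(\bZ,\bZ)$. The result is the
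\emph{residue}
\[
\partial_g\xi\in H^3(Z_G(g))=H^2(Z_G(g),\bQ/\bZ).
\]
Put $H^4_{\nr}(G)=\bigcap_{g\in G}\Ker\partial_g$. Let $\Ch(G)\le H^4(G)$ be the
subgroup generated by the second Chern classes of representations of $G$.
\end{definition}

By Whitney's formula, $\Ch(G)$ is generated by the classes $c_2(\rho)$ with
$\rho$ irreducible and the products of two elements of $H^2(G)$. Peyre's
residue $\partial_{H,g}$, defined in \cite{Pe2} for $H\le Z_G(g)$, is up to
sign $\partial_g$ followed by restriction to $H$; this is seen by pulling back
along $\bZ\to\langle g\rangle$. So $H^4_{\nr}(G)$ is his group
$H^3_{\nr}(G,\bQ/\bZ)$.

\begin{theorem}[Saltman, Peyre]\label{tPe}
For a finite $p$-group $G$ we have $\Ch(G)\le H^4_{\nr}(G)$ and
\[
H^3_{\nr}(\bC(G),\bQ/\bZ)\simeq H^4_{\nr}(G)/\Ch(G).
\]
\end{theorem}

This combines three statements about the map
$H^3(G,\bQ/\bZ)\to H^3(\bC(G),\bQ/\bZ)$. Its image contains the unramified
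subgroup \cite[Theorem 5.3]{Sa2}, the preimage of that subgroup is
$H^4_{\nr}(G)$ \cite[Proposition 3]{Pe2}, and its kernel is $\Ch(G)$
\cite[Corollaries 3.1.3 and 3.1.9]{Pe1}.

Three commuting elements $g,h,k\in G$ define a homomorphism $\bZ^3\to G$. Let
$\xi(g,h,k)\in\bQ/\bZ$ be the value of the pull-back of $\xi$ on the
fundamental class. On an abelian subgroup this is evaluation on a Pontryagin
product, so it is an alternating trilinear form. In particular it vanishes on
every abelian subgroup with two generators.

\begin{lemma}\label{ltriple}
Let $G$ be a finite $p$-group, $g\in G$ and $\xi\in H^4(G)$.\\
{\rm (1)} If $\partial_g\xi=0$, then $\xi$ vanishes on all commuting triples
$(g,h,k)$. The converse holds if $|Z_G(g)|\le p^4$.\\
{\rm (2)} If $|G|\le p^4$, then $\xi\in\Ch(G)$ if and only if $\xi$ vanishes on
all commuting triples.
\end{lemma}

\begin{proof}
A $p$-group $C$ of order at most $p^4$ has an abelian subgroup of index at most
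$p$, so Theorem \ref{tKa} applies to it. By Bogomolov's formula
\cite[Theorem 3.1]{Bo}, the vanishing of $H^2_{\nr}(\bC(C),\bQ/\bZ)$ means that
classes in $H^2(C,\bQ/\bZ)$ are detected on abelian subgroups with two
generators, that is, by their values on commuting pairs. The value of
$\partial_g\xi$ on $(h,k)$ is $\pm\xi(g,h,k)$, which proves (1). If
$|G|\le p^4$, then $\Ch(G)=H^4_{\nr}(G)$ by Theorems \ref{tKa} and \ref{tPe},
and (2) follows from (1).
\end{proof}

We need the following facts from the classification.

\begin{theorem}[{James \cite[Section 4]{Ja}, see also \cite[Sections 4 and 5]{HKK}}]\label{tJa}
Let $G$ be a group of order $p^5$ with center $Z$.\\
{\rm (1)} In the families $\Phi_1,\ldots,\Phi_4,\Phi_8,\Phi_9$, the group $G$
has an abelian normal subgroup with cyclic quotient.\\
{\rm (2)} In $\Phi_5$, $\Phi_7$, $\Phi_{10}$ we have $|Z|=p$, and the nilpotency
class is $2$, $3$, $4$ respectively.\\
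{\rm (3)} In $\Phi_6$ the group $G/Z$ is non-abelian of order $p^3$ and
exponent $p$, we have $[G,G]=\langle c\rangle\times Z\simeq C_p^3$ for some
$c$, and $g\mapsto[c,g]$ is an isomorphism $G/[G,G]\to Z$.
\end{theorem}

By (1) and Theorem \ref{tKa}, only $\Phi_5$, $\Phi_6$, $\Phi_7$ and $\Phi_{10}$
have to be considered.

\bigskip
For the rest of this section, let $G$ be a finite $p$-group whose center $Z$ is
isomorphic to $C_p^r$, and assume that $\oG=G/Z$ is generated by elements of
order $p$. Identify $Z$ with the $p$-torsion of the torus $T=(S^1)^r$ and put
\[
\tG=(G\times T)/\{(z,z^{-1}):z\in Z\},\qquad X=H^2(T)\simeq\bZ^r.
\]
Then $\tG/G=T/Z$, $\tG/T=\oG$ and $X/pX=\Hom(Z,\bF_p)$.

\begin{lemma}\label{lext}
A class $\xi\in H^4(G)$ extends to $\tG$ if and only if $\partial_z\xi=0$ for
all $z\in Z$.
\end{lemma}

\begin{proof}
Consider the Serre spectral sequence of $BG\to B\tG\to B(T/Z)$. The cohomology
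of the base is free and lies in even degrees, and $H^1(G)=0$. So $\xi$ extends
if and only if
\[
d_2\xi\in H^2(B(T/Z),H^3(G))=\Hom(\pi_1(T/Z),H^3(G))
\]
is zero. The fibration is the Borel construction for the action of $T/Z$ on
$BG=E\tG/G$. Hence, as in the Wang sequence over $S^2$, the value of $d_2\xi$
on a loop $\gamma$ in $T/Z$ is found up to sign by pulling $\xi$ back along the
map $BG\times S^1\to BG$ given by $\gamma$ and integrating over $S^1$. On
fundamental groups this map is $(h,n)\mapsto hz^n$, where $z$ is the image of
$\gamma$ under the surjection $\pi_1(T/Z)\to Z$. The value is therefore
$\pm\partial_z\xi$.
\end{proof}

Next consider the multiplicative spectral sequence of $BT\to B\tG\to B\oG$:
\begin{equation}\label{ss}
E_2^{i,2j}=H^i(\oG)\otimes S^jX\Rightarrow H^{i+2j}(\tG).
\end{equation}
Its odd rows vanish, so $E_2=E_3$. For $x\in X$ we have $d_3x=0$ exactly when
$x$ extends to a character of $\tG$, that is, when $x$ is trivial on
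$Z\cap[G,G]$. Put
\[
F=\Ker\{H^4(\tG)\to H^4(T)\}.
\]
A class $\eta\in F$ has an image $\beta_\eta$ in
$E_\infty^{2,2}=\Ker d_3\le H^2(\oG)\otimes X$, and $\beta_\eta=0$ if and only
if $\eta$ is inflated from $\oG$. Since $H^2(\oG)=\Hom(\oG,\bF_p)$, we may
regard $\beta_\eta$ as a bilinear map $\oG\times Z\to\bF_p$.

We shall use the elementary fact that, for $E\simeq C_p^2$, the group $H^3(E)$
has order $p$ and multiplication by a generator is an isomorphism
$H^2(E)\to H^5(E)$.

\begin{lemma}\label{lpair}
Let $\eta\in F$. If $g,h\in G$ and $g^p$, $h^p$, $[g,h]$ all lie in $Z$, then
$\beta_\eta(g,[g,h])=0$.
\end{lemma}

\begin{proof}
We may assume that $w=[g,h]\neq1$. Then $g$ and $h$ generate a subgroup
$E\simeq C_p^2$ of $\oG$. Restrict \eqref{ss} to the preimage of $E$ in $\tG$,
whose commutator subgroup is $\langle w\rangle$. There $d_3x=0$ exactly when
$x(w)=0$ in $\bF_p$, so $d_3x=x(w)\epsilon$ for a generator $\epsilon$ of
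$H^3(E)$. The equation $d_3\beta_\eta=0$ restricts to
$\beta_\eta(\,\cdot\,,w)|_E\cup\epsilon=0$. Hence $\beta_\eta(\,\cdot\,,w)$
vanishes on $E$.
\end{proof}

\section{Proof of Theorem \ref{main} for $\Phi_5$, $\Phi_7$ and $\Phi_{10}$}\label{s3}

Step 1. By Theorem \ref{tBB} it is enough to treat one group $G$ in each
family. Our groups will have generators $s,a,b,c,z$, where $Z=\langle z\rangle$
is central of order $p$ and
\begin{equation}\label{rel}
\begin{gathered}
{[b,a]}=[c,s]=z,\qquad [c,a]=[c,b]=1,\\
([a,s],[b,s])=(1,1),\ (c,1),\ (b,c)
\quad\text{for $\Phi_5$, $\Phi_7$, $\Phi_{10}$ respectively.}
\end{gathered}
\end{equation}
We use the same letters for their images in $\oG=G/Z$. We shall have
$\oG=B\rtimes\langle s\rangle$, where $B=\langle a,b,c\rangle$ is abelian of
order $p^3$, and $s$ and $c$ have order $p$. Let $\sigma$ be the automorphism
$v\mapsto s^{-1}vs$ of $B$.

For $\Phi_{10}$ with $p=3$ we take the group $G(3^5,28)$. It is defined by
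\eqref{rel} and $s^3=c^3=1$, $a^3=c^{-1}$, $b^3=z^{-1}$; see
\cite[proof of Theorem 2.3]{HKK}. Here $B\simeq C_9\times C_3$.

In all other cases let $H$ be the space $\bF_p^4$, with basis $e_1,\ldots,e_4$
and group law $u\cdot v=u+v+\frac12(u_2v_1-u_1v_2)e_4$. Define linear maps $D$
and $\tau$ by the table
\[
\begin{array}{l|c|c}
&(De_1,De_2,De_3,De_4)&\tau\\\hline
\Phi_5&(0,0,e_4,0)&\text{not needed}\\
\Phi_7&(e_3,0,e_4,0)&\mathrm{diag}(1,1,-1,1)\\
\Phi_{10}\ (p\ge5)&(e_2,e_3,e_4,0)&\mathrm{diag}(1,-1,1,-1)
\end{array}
\]
Then $D^p=0$, and $\exp D$ is an automorphism of $H$ of order $p$. Put
$G=H\rtimes\langle s\rangle$, where $s^p=1$ and $s^{-1}us=(\exp D)u$. The
relations \eqref{rel} hold for $a=e_1$, $z=e_4$ and
\[
(b,c)=(e_2,e_3),\quad (e_2,[a,s]),\quad ([a,s],[[a,s],s])
\]
respectively, since $b\in e_2+\langle e_3,e_4\rangle$ and
$c\in e_3+\langle e_4\rangle$. Here $B\simeq C_p^3$. The map $\tau$ is an
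automorphism of $H$ with $\tau D=-D\tau$, so it extends to $G$ by
$\tau(s)=s^{-1}$. It acts on $Z$ by $\pm1$, and on $B$ with determinant $-1$.

In every case $1+\sigma+\cdots+\sigma^{p-1}$ is zero on $B$. Indeed, for
$B\simeq C_p^3$ it equals $(\sigma-1)^{p-1}=0$, and for $G(3^5,28)$ it sends
the module generator $a$ to $a^3b^3c=1$. Hence every element of $\oG$ outside
$B$ has order $p$. These elements generate $\oG$.

Let $\lambda$ be a non-trivial character of $Z$, and consider an irreducible
representation of $G$ on which $Z$ acts by $\lambda$. As $c$ is conjugate to
$cz$, it has $p$ distinct eigenvalues. Each eigenspace is stable under $a$ and
$b$, and taking determinants in $[b,a]=z$ shows that its dimension is divisible
by $p$. So the representation has dimension at least $p^2$. The squares of the
dimensions of all such representations add up to $|\oG|=p^4$. Thus there is
exactly one, say $\rho_\lambda$, and it has dimension $p^2$.

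It follows that $Z$ is the whole center and that abelian subgroups of $G$ have
index at least $p^2$. Since $G/[G,G]$ has exponent $p$, no abelian normal
subgroup has cyclic quotient. By \eqref{rel} the nilpotency class is $2$, $3$,
$4$ respectively, so Theorem \ref{tJa} confirms that $G$ lies in the stated
family.

\bigskip
Step 2. Now $T=S^1$ and $X=\bZ t$. Let $\ell\in H^2(\tG)$ be the character which
is trivial on $G$ and restricts to $pt$ on $T$. We claim that
\begin{equation}\label{split}
H^4(\tG)=\bZ\ell^2+F.
\end{equation}

Let $\omega\in H^2(\oG,\bF_p)$ be the class of the central extension $G\to\oG$.
Its value $\{g,h\}$ on a commuting pair of $\oG$ is, up to a fixed sign, the
commutator of lifts of $g$ and $h$, read in $Z=\bF_p$. The covering
$G\times T\to\tG$ is the pull-back both of $G\to\oG$ and of $T\to T/Z$. Hence
$\ell$ modulo $p$ is a non-zero multiple of the inflation of $\omega$.

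The second line of \eqref{rel} lifts $\sigma$ to a unipotent automorphism of
$\bZ^3=\bZ a\oplus\bZ b\oplus\bZ c$ which fixes $c$. Let $M$ be the mapping
torus of this automorphism of $\bR^3/\bZ^3$. It is a closed oriented
$4$-manifold fibered over a circle, and $\pi_1(M)=\bZ^3\rtimes\bZ\to\oG$ gives
a map $M\to B\oG$.

We evaluate $\omega^2$ on $M$. Let $\Sigma\subset M$ be the $2$-torus swept out
by the circle $\bR c/\bZ c$, and let $\theta\in H^2(M,\bF_p)$ be its Poincar\'e
dual. The normal bundle of $\Sigma$ is pulled back from the base circle, so
$\theta^2=0$. On a fiber, both $\omega$ and $\theta$ take the values
$\pm1,0,0$ on $a\wedge b$, $a\wedge c$, $b\wedge c$. Orient $\Sigma$ so that
$\omega-\theta$ vanishes on the fiber. Then $(\omega-\theta)^2=0$, because the
base has dimension one. Therefore
\[
\omega^2[M]=2(\omega\theta)[M]=2\omega[\Sigma]=\pm2\{c,s\}\neq0.
\]

The obstruction to lifting $M\to B\oG$ to $B\tG$ comes from the finite group
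$H^3(\oG)$. It vanishes, since
$H^3(M,\bZ)\simeq H_1(M,\bZ)\simeq\bZ\oplus\bZ^3/(\sigma-1)\bZ^3$ is
torsion-free. Fix a lift. Then the integer $\ell^2[M]$ is prime to $p$. Now
suppose that $\eta\in H^4(\tG)$ restricts to $nt^2$ on $T$. The class
$p^2\eta-n\ell^2$ lies in $F$, which is finite by \eqref{ss}. Hence
$p^2\eta[M]=n\ell^2[M]$, and $p^2$ divides $n$. This proves \eqref{split}.

\bigskip
Step 3. We show that
\begin{equation}\label{infl}
H^4_{\nr}(G)=\Inf H^4(\oG).
\end{equation}

Let $\xi\in H^4_{\nr}(G)$. By Lemma \ref{lext} it extends to a class $\eta$ on
$\tG$. Since $\ell$ is trivial on $G$, we may take $\eta\in F$ by
\eqref{split}. If the image of $g\in G$ lies outside $B$, then $g^p\in Z$ and
$[g,c]$ generates $Z$, so $\beta_\eta(g,z)=0$ by Lemma \ref{lpair}. Such
elements generate $G$. Thus $\beta_\eta=0$, and $\xi$ is inflated from $\oG$.

Conversely, an inflated class extends to $\tG$, so its residues at central
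elements vanish. An abelian subgroup of $G$ containing $Z$ has image of order
at most $p^2$ in $\oG$ by Step 1. So the class vanishes on all commuting
triples of $G$, and its other residues vanish by Lemma \ref{ltriple} (1).

\bigskip
Step 4. We bound $H^4_{\nr}(G)/\Ch(G)$ from above. Since $H^2(Z,\bQ/\bZ)=0$,
the Hochschild--Serre spectral sequence shows that the kernel of
$\Inf:H^3(\oG,\bQ/\bZ)\to H^3(G,\bQ/\bZ)$ is the image of $d_2$. It therefore
consists of the classes $\omega\cup\chi$ with $\chi\in\Hom(\oG,\bF_p)$; see
\cite[Theorem 2.4.4]{NSW}. On commuting triples,
\begin{equation}\label{wedge}
(\omega\cup\chi)(g,h,k)=\{g,h\}\chi(k)+\{h,k\}\chi(g)+\{k,g\}\chi(h).
\end{equation}
Let $\xi\in H^4(\oG)$. By Lemma \ref{ltriple} (2), we have $\Inf\xi\in\Ch(G)$ as
soon as $\xi$ agrees with some $\omega\cup\chi$ on all commuting triples of
$\oG$. Put
\[
\delta(\xi)=\xi(a,b,c)\in\bF_p.
\]

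\medskip
{\bf Case 1: $\Phi_5$.}
The form $\{\,,\}$ on $\oG=\bF_p^4$ is non-degenerate, so every alternating
trilinear form on $\oG$ has the shape \eqref{wedge}. Hence
$H^4_{\nr}(G)=\Ch(G)$.

\medskip
{\bf Case 2: $\Phi_7$.}
The center of $\oG$ is $\langle b,c\rangle$, and every abelian subgroup lies in
some $\langle g,b,c\rangle$. So the values of $\xi$ on commuting triples are
determined by the function $g\mapsto\xi(g,b,c)$. This is a homomorphism, being
the slant product with $[\bZ^2]$ of a class on $\oG\times\bZ^2$. Suppose that
$\delta(\xi)=0$. Then the homomorphism factors through $\oG/B$, so it is a
multiple of $g\mapsto\{c,g\}$. On the other hand
$(\omega\cup\chi)(g,b,c)=\{c,g\}\chi(b)$, and $\chi(b)$ can be chosen freely.
Hence $\Inf\xi\in\Ch(G)$.

\medskip
{\bf Case 3: $\Phi_{10}$.}
The subgroup of $B$ fixed by $\sigma$ is $\langle c\rangle$, so an abelian
subgroup of $\oG$ not contained in $B$ has order at most $p^2$. If
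$\delta(\xi)=0$, then $\xi$ vanishes on all commuting triples, and again
$\Inf\xi\in\Ch(G)$. For $p=3$ the group $B$ has two generators, so $\delta=0$
and $H^4_{\nr}(G)=\Ch(G)$.

\bigskip
Step 5. There remain $\Phi_7$, and $\Phi_{10}$ with $p\ge5$. Here $c$ is a
commutator, so $\chi(c)=0$ for every $\chi$, and \eqref{wedge} gives
$\delta(\omega\cup\chi)=0$. By \eqref{infl}, $\delta$ induces a homomorphism
\[
\delta:H^4_{\nr}(G)\to\bF_p.
\]
Its kernel is contained in $\Ch(G)$ by Step 4. We show that it kills $\Ch(G)$
and is surjective.

The characters of $G$, and all irreducible representations other than the
$\rho_\lambda$, factor through $\oG$. So $\Ch(G)$ is generated by
$\Inf\Ch(\oG)$ and the classes $c_2(\rho_\lambda)$. Lemma \ref{ltriple} (2)
shows that $\delta$ kills $\Inf\Ch(\oG)$. Since $\tau$ acts on $Z$ by $\pm1$,
the uniqueness of $\rho_\lambda$ shows that $\tau^*\rho_\lambda$ is
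$\rho_\lambda$ or its dual. In either case $\tau^*$ fixes $c_2(\rho_\lambda)$.
But $\delta\circ\tau^*=-\delta$, because $\tau$ has determinant $-1$ on $B$.
Hence $\delta(c_2(\rho_\lambda))=0$.

Finally, the following trilinear forms on $B=\bF_p^3$ are $\sigma$-invariant:
\[
f(u,v,w)=(u_1v_3-u_3v_1)w_2\quad(\Phi_7),\qquad
f(u,v,w)=\det(u,v,w)\quad(\Phi_{10}).
\]
The map $\kappa:\oG\to B$, $vs^i\mapsto v$, is a $1$-cocycle. So
$f_*(\kappa\cup\kappa\cup\kappa)$ defines a class $\xi\in H^3(\oG,\bQ/\bZ)$,
whose restriction to $B$ is represented by the cocycle $f$. Its value
$\delta(\xi)$ is the alternating sum of $f$ over the permutations of
$(e_1,e_2,e_3)$. This is $-2$ for $\Phi_7$ and $6$ for $\Phi_{10}$, and so it
is non-zero in $\bF_p$. Thus $H^4_{\nr}(G)/\Ch(G)\simeq\bZ/p\bZ$, and Theorem
\ref{tPe} completes the proof for these three families.\qed

\section{Proof of Theorem \ref{main} for $\Phi_6$}\label{s4}

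Let $G$ be any group in $\Phi_6$, let $c$ be as in Theorem \ref{tJa} (3), and
put $V=G/[G,G]\simeq C_p^2$. Now $T$ has rank two; let $t_1,t_2$ be a basis of
$X$. For a representation $\rho$ put $\nu(\rho)=c_1(\rho)^2-2c_2(\rho)$. This
class is additive in $\rho$, and $\nu(x)=x^2$ for a character $x$.

\bigskip
Step 1. We show that $H^4_{\nr}(G)$ is the image of $H^4(\tG)$. One inclusion
is given by Lemma \ref{lext}. Conversely, a class which extends to $\tG$ has
zero residues at central elements, so it vanishes on every commuting triple
with an entry in $Z$. The centralizer of a non-central element $g$ is the
abelian group $\langle g,Z\rangle$, by Theorem \ref{tJa} (3). By trilinearity
the class vanishes on all triples in this group, and so its residue at $g$ is
zero by Lemma \ref{ltriple} (1).

Note also that $H^4(\oG)=\Ch(\oG)$ by Lemma \ref{ltriple} (2), since the
abelian subgroups of $\oG$ have order at most $p^2$.

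\bigskip
Step 2. We show that restriction induces a surjection
\begin{equation}\label{surj}
F/\Inf H^4(\oG)\longrightarrow H^4_{\nr}(G)/\Ch(G),
\end{equation}
and that the group on the left has order at most $p$.

Given $x\in X$, choose $g\in G$ outside $[G,G]$ such that $x$ is trivial on
$[c,g]$. Then $x$ extends to a character of the subgroup $\langle g,c\rangle T$,
which has index $p$ in $\tG$. Inducing it gives a representation $\pi_x$ of
$\tG$ of dimension $p$ on which $T$ acts by $x$. Thus $\nu(\pi_x)|_T=px^2$.

Let $\eta\in H^4(\tG)$ and $q=\eta|_T\in S^2X$. In \eqref{ss} we have
\[
0=d_3q=d_3t_1\otimes\frac{\partial q}{\partial t_1}
+d_3t_2\otimes\frac{\partial q}{\partial t_2}.
\]
Since $Z\le[G,G]$, the map $d_3$ embeds $X/pX$ in $H^3(\oG)$. So both partial
derivatives are divisible by $p$, and hence so is $q$. Then $2q$ is an integral
combination of classes $px^2$, and $2\eta$ is congruent modulo $F$ to a
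combination of the $\nu(\pi_x)$. As $H^4(G)$ has odd order, \eqref{surj} is
surjective.

For $\eta\in F$, the bilinear form $(g,h)\mapsto\beta_\eta(g,[h,c])$ on $V$
determines $\beta_\eta$, and it is alternating by Lemma \ref{lpair}. There are
only $p$ alternating forms on $V$. Hence $F/\Inf H^4(\oG)$ has order at most
$p$.

\bigskip
Step 3. We restrict Chern classes to $\langle c\rangle$. Let $y$ be a generator
of $H^2(\langle c\rangle)$. Characters of $G$ are trivial on $c$, so it is
enough to consider the classes $\nu(\rho)$ with $\rho$ irreducible.

An irreducible representation of $\oG$ restricts on $\langle c\rangle$ either
to the trivial character or to $p$ copies of one character. Hence
$H^4(\oG)=\Ch(\oG)$ restricts to zero. Suppose instead that $Z$ acts on a
representation $\rho$ by a non-trivial character. Since $c$ is conjugate to
$cz$ for all $z\in Z$, the restriction of $\rho$ is a sum of
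$m=(\dim\rho)/p$ copies of the regular representation. Therefore
\begin{equation}\label{squares}
\nu(\rho)|_{\langle c\rangle}=m\sum_{k=0}^{p-1}k^2y^2=
\begin{cases}
-my^2&\text{if $p=3$},\\
0&\text{if $p\ge5$}.
\end{cases}
\end{equation}

\medskip
{\bf Case 1: $p=3$.}
By the parallelogram law, the class
\[
\eta=\nu(\pi_{t_1+t_2})+\nu(\pi_{t_1-t_2})-2\nu(\pi_{t_1})-2\nu(\pi_{t_2})
\]
lies in $F$. By \eqref{squares} it restricts to $2y^2\neq0$ on
$\langle c\rangle$, so it is not inflated from $\oG$. It therefore generates
the left side of \eqref{surj}. Its restriction to $G$ lies in $\Ch(G)$, and so
$H^4_{\nr}(G)=\Ch(G)$.

\medskip
{\bf Case 2: $p\ge5$.}
Now $\Ch(G)$ restricts to zero on $\langle c\rangle$. By Steps 1 and 2, it
suffices to extend $y^2$ to a class on $\tG$.

Put $A=\langle c\rangle\times T$, so that $\tG/A=V$, and regard $y$ as a
$V$-invariant character of $A$ which is trivial on $T$. In the spectral
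sequence
\[
E_2^{i,j}=H^i(V,H^j(A))\Rightarrow H^{i+j}(\tG)
\]
the odd rows vanish, so only $d_3$ and $d_5$ can be non-zero on $y^2$. The
character $y$ does not extend to $\tG$, since $c\in[G,G]$. Hence
$\epsilon=d_3y$ generates $H^3(V)$. It follows that $H^5(V)=\epsilon H^2(V)$ is
in the image of $d_3$, so the target $E_5^{5,0}$ of $d_5$ is zero.

It remains to see that $d_3(y^2)=2y\epsilon$ vanishes. The class $y\epsilon$ is
the image of $\epsilon$ modulo $p$ under the $H^*(V)$-linear map
\[
y_*:H^*(V,\bF_p)\to H^*(V,H^2(A))
\]
induced by $1\mapsto y$. For a suitable basis $u_1,u_2$ of $H^1(V,\bF_p)$, the
class $\epsilon$ is the integral Bockstein of $u_1u_2$. Its reduction is thus
$v_1u_2-v_2u_1$, where $v_i\in H^2(V)$ is the integral Bockstein of $u_i$. So
it is enough that $y_*$ kills $H^1(V,\bF_p)$. Every homomorphism $V\to\bF_p$
has the form $g\mapsto x([c,g])$ with $x\in X$. The cocycle
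$g\mapsto x([c,g])\,y$ is, up to sign, the coboundary of any character of $A$
extending $x$. Hence $d_3(y^2)=0$, the class $y^2$ extends to $\tG$, and
$H^4_{\nr}(G)/\Ch(G)\simeq\bZ/p\bZ$.

\medskip
By Theorem \ref{tPe}, the proof of Theorem \ref{main} is complete.\qed

\end{document}
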